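# A short proof of the classification of nullity 2 multiloop Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allison, Berman and Pianzola proved that nullity 2 multiloop Lie algebras are classified by conjugacy classes of symmetries of untwisted affine Dynkin diagrams. We give a short proof from textbook Lie theory. Existence comes from one affine map that stabilizes an alcove. Uniqueness comes from one commutator in the simply connected group. We also prove directly their characterization of these algebras among iterated loop algebras.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $0$. Fix compatible primitive roots of unity $\zeta_m$. Equivalently, fix a homomorphism $\varepsilon:\mathbb Q\to k^\times$ with kernel $\mathbb Z$, where $\varepsilon(j/m)=\zeta_m^j$. Isomorphisms are $k$-linear and ungraded unless stated otherwise.

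The *loop algebra* of a finite order automorphism $\sigma$ of a Lie algebra $A$ is
$$L(A,\sigma)=\bigoplus_{q\in\mathbb Q}A_q\,t^q,\qquad A_q=\{y\in A:\sigma y=\varepsilon(q)y\}.$$

Throughout, $\mathfrak g$ is a finite dimensional simple Lie algebra, and the loop variable of $L(\mathfrak g,a)$ is called $s$. A *pair* $(a,b)$ consists of two commuting finite order automorphisms of $\mathfrak g$. Its *multiloop algebra* is
$$L(\mathfrak g;a,b)=L(L(\mathfrak g,a),b\otimes1)=\bigoplus_{p,q\in\mathbb Q}\mathfrak g_{p,q}\,s^pt^q,$$
where $\mathfrak g_{p,q}$ is the subspace on which $a=\varepsilon(p)$ and $b=\varepsilon(q)$.

Let $\mathbb M_2$ be the class of algebras isomorphic to some $L(\mathfrak g;a,b)$. Let $\mathbb I_2$ be the class of algebras isomorphic to some $L(L(\mathfrak g,a),\sigma)$. Put $R=k[s^{\pm1},t^{\pm1}]$.

By an *affine algebra* we mean the derived algebra of an affine Kac–Moody algebra modulo its centre. It has Chevalley generators $e_i,f_i$. A symmetry $\nu$ of its Dynkin diagram gives the *diagram automorphism* $e_i\mapsto e_{\nu(i)}$, $f_i\mapsto f_{\nu(i)}$. Scalars $c_i\in k^\times$ give the *diagonal automorphism* $e_i\mapsto c_ie_i$, $f_i\mapsto c_i^{-1}f_i$. An automorphism is *of the first kind* if it is a product of diagram automorphisms, diagonal automorphisms, and maps $\exp(\operatorname{ad}y)$ with $y$ a real root vector.

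Write $\widehat{\mathfrak g}=\mathfrak g\otimes k[s^{\pm1}]$ for the untwisted affine algebra, and $\Omega=\Omega(\mathfrak g)$ for the symmetry group of its diagram. The two main theorems of [ABP], numbered 13.3.1 and 10.1.1 there, are as follows.

**Theorem A (classification).**

1. Each $L(\widehat{\mathfrak g},\nu)$ with $\nu\in\Omega(\mathfrak g)$ lies in $\mathbb M_2$, and every algebra in $\mathbb M_2$ is isomorphic to one of these.
2. $L(\widehat{\mathfrak g},\nu)\cong L(\widehat{\mathfrak g'},\nu')$ if and only if $\mathfrak g$ and $\mathfrak g'$ have the same type and $\nu,\nu'$ are conjugate in $\Omega$.

**Theorem B (characterization).** For a Lie algebra $\mathcal L$ the following are equivalent.

- (a) $\mathcal L\in\mathbb M_2$.
- (b) $\mathcal L\cong L(A,\sigma)$ with $A$ untwisted affine and $\sigma$ a diagram automorphism.
- (c) $\mathcal L\cong L(A,\sigma)$ with $A$ affine and $\sigma$ a finite order automorphism of the first kind.
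- (d) $\mathcal L\in\mathbb I_2$ and the centroid of $\mathcal L$ is isomorphic to $R$.

### Previous proofs

I know of two proofs of the classification.

The original proof [ABP] uses the Peterson–Kac description of automorphisms of Kac–Moody algebras, the isomorphism theorem of [ABP2], and the theory of extended affine Lie algebras, including the realization theorem of [ABFP]. It distinguishes the algebras by computing their relative types case by case. Type A needs a separate argument with quantum tori and Brauer groups.

Gille and Pianzola [GP2, §9] deduce the classification from their acyclicity theorem, which identifies loop torsors over $R$ with torsors over $k((s))((t))$. Their approach rests on reductive group schemes and Bruhat–Tits theory.

### What is new

The contribution is the proof, which uses none of those tools. We read the conjugacy class of $\nu$ directly from the pair $(a,b)$. We prove that it is an isomorphism invariant by lifting one group element over a Puiseux field. No relative types or Brauer groups are computed, and the only case distinction is a two-line remark about triality.

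Theorem A is proved in §§3–5. Theorem B needs one further averaging argument, given in §6. The other results of [ABP], such as the tables of invariants and the comparison with extended affine Lie algebras, are neither used nor reproved.

Several ideas are borrowed, although we prove what we need.

- The centroid and $\mathrm{GL}_2(\mathbb Z)$ reductions appear in [ABP2], [GP1] and [ABP].
- Lemma 3 is Kac's regrading trick [K, Prop. 8.5].
- The link between almost commuting pairs and alcove symmetries comes from the study of flat bundles on a torus [Sch], [BFM].
- Almost commuting families were applied to loop torsors in [GP1, §3], and iterated series fields are central to [GP2].

## 2. Standard facts

We quote only the following facts, which hold over every algebraically closed field of characteristic $0$.

Fix a Cartan subalgebra $\mathfrak h\subset\mathfrak g$, with root system $\Delta$, Weyl group $W$ and simple roots $\alpha_1,\dots,\alpha_\ell$. Let $Q^\vee\subset P^\vee$ be the coroot and coweight lattices, and put $V=Q^\vee\otimes\mathbb Q\subset\mathfrak h$. The *affine roots* are the functions $\alpha+n$ on $V$, with $\alpha\in\Delta$ and $n\in\mathbb Z$. Let $\alpha_0$ be $1$ minus the highest root.

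**(F1) Realization** [K, Thms. 7.4 and 8.3]. In $\widehat{\mathfrak g}$ the root space of $\alpha+n$ is $\mathfrak g_\alpha s^n$, and $e_i,f_i$ span the root spaces of $\pm\alpha_i$ for $0\le i\le\ell$. Any rational numbers $r_i$ define a grading of an affine algebra with $\deg e_i=r_i=-\deg f_i$. The choice $r_i=1$ is the *principal grading*. Every affine algebra can be identified with some $L(\mathfrak g,a)$ so that multiplication by $s$ has positive principal degree.

**(F2) Alcoves** [Bou, VI, §§2, 4]. The group $\widehat W=P^\vee\rtimes\operatorname{Aut}\Delta$ permutes the affine roots. Its normal subgroup $W_a=Q^\vee\rtimes W$ acts simply transitively on the alcoves. The stabilizer in $\widehat W$ of the fundamental alcove $\{v:\alpha_i(v)>0\text{ for all }i\}$ is identified with $\Omega$ by $\alpha_i\circ\nu^{-1}=\alpha_{\nu(i)}$. Hence
$$\Omega\cong\widehat W/W_a=(P^\vee/Q^\vee)\rtimes\mathrm{Out},\qquad \mathrm{Out}=(\operatorname{Aut}\Delta)/W .$$
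The group $\mathrm{Out}$ has order at most $2$, except in type $D_4$. There it is $S_3$, permuting the three nonzero elements of $P^\vee/Q^\vee\cong(\mathbb Z/2)^2$.

**(F3) Automorphisms** [Bou, VIII, §5], [St]. Let $G$ be the simply connected group of $\mathfrak g$, let $Z\subset G(k)$ be its finite centre, and put $E=G\rtimes\mathrm{Out}$. For every algebraically closed field $K\supset k$ there is an exact sequence
$$1\to Z\to E(K)\to\operatorname{Aut}_K(\mathfrak g\otimes K)\to1,$$
compatible with the $k$-automorphisms of $K$. A bar denotes the image in $\mathrm{Out}$, and $a$ is *inner* if $\bar a=1$.

For $x\in V$, let $\tilde a_x=(1\otimes\varepsilon)(x)$ in the maximal torus $Q^\vee\otimes k^\times$ of $G(k)$. Its image $a_x\in\operatorname{Aut}\mathfrak g$ is $1$ on $\mathfrak h$ and $\varepsilon(\alpha(x))$ on $\mathfrak g_\alpha$. Every finite order automorphism fixing $\mathfrak h$ pointwise is some $a_x$. The map $x\mapsto\tilde a_x$ identifies $P^\vee/Q^\vee$ with $Z$.

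An automorphism $b$ preserving $\mathfrak h$ induces some $w\in\operatorname{Aut}\Delta$. Then $\bar b=\bar w$, and any lift of $b$ conjugates $\tilde a_x$ to $\tilde a_{wx}$. Every $w$ is induced by some $b$ of finite order, namely one that permutes the root vectors of a Chevalley basis up to sign.

By (F2) and (F3) we may identify
$$\Omega=Z\rtimes\mathrm{Out},\qquad (v\mapsto wv+\lambda)\ \longleftrightarrow\ \tilde a_\lambda\,\bar w. \tag{1}$$

**(F4) Fixed points** [BM], [K, Lemma 8.1]. Let $\varphi$ be a finite order automorphism of a finite dimensional reductive Lie algebra $\mathfrak m$. Then $\mathfrak m^\varphi$ is reductive, and the centralizer in $\mathfrak m$ of a Cartan subalgebra of $\mathfrak m^\varphi$ is a Cartan subalgebra of $\mathfrak m$. (The reductive case follows from the simple case by treating the centre and each orbit of simple ideals separately.)

**(F5) Newton–Puiseux** [Se, IV, Prop. 8]. The field $\bigcup_m k((s^{1/m}))$ is algebraically closed.

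The last fact is needed only for Theorem B.

**(F6) Vector bundles on $\mathbb P^1$ split** (Birkhoff–Grothendieck; see [HM]). Let $B$ be a free $k[z^{\pm1}]$-module of finite rank. Let $\Lambda_+$ be a $k[[z]]$-lattice in $B\otimes k((z))$, and $\Lambda_-$ a $k[[z^{-1}]]$-lattice in $B\otimes k((z^{-1}))$. Then there are a basis $(y_j)$ of $B$ and integers $n_j$ such that $(y_j)$ is a basis of $\Lambda_+$ and $(z^{n_j}y_j)$ is a basis of $\Lambda_-$.

## 3. Elementary lemmas

The *centroid* of a Lie algebra is the algebra of linear maps $\chi$ with $\chi[x,y]=[\chi x,y]=[x,\chi y]$.

**Lemma 1.** Let $S$ be a commutative $k$-algebra, and let $\mathcal L$ be a $k$-subalgebra of $\mathfrak g\otimes S$ that spans it over $S$. Then the centroid of $\mathcal L$ is $\{r\in S:r\mathcal L\subset\mathcal L\}$. In particular, $L(\mathfrak g,a)$ has centroid $k[s^{\pm1}]$, and $L(\mathfrak g;a,b)$ has centroid $R$.

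*Proof.* Let $\chi$ lie in the centroid. Suppose $\sum r_jy_j=0$ with $r_j\in S$ and $y_j\in\mathcal L$. For every $y\in\mathcal L$,
$$\Big[\sum r_j\chi(y_j),y\Big]=\Big[\sum r_jy_j,\chi(y)\Big]=0 .$$
Since $\mathfrak g\otimes S$ has trivial centre, $\sum r_j\chi(y_j)=0$. So $\chi$ extends to an $S$-linear endomorphism of $\mathfrak g\otimes S$, which commutes with $\operatorname{ad}\mathfrak g$. By Schur's lemma it is multiplication by an element of $S$. The reverse inclusion is clear.

For the last statement take $S=k[s^{\mathbb Q}]$ or $k[s^{\mathbb Q},t^{\mathbb Q}]$. The algebras are graded, and a monomial preserves them exactly when its exponents are integers. ∎

For $P=\begin{pmatrix}i&j\\m&n\end{pmatrix}\in\mathrm{GL}_2(\mathbb Z)$, put $P(a,b)=(a^ib^j,a^mb^n)$.

**Lemma 2.** We have $L(\mathfrak g;a,b)\cong L(\mathfrak g;P(a,b))$. If $L(\mathfrak g;a,b)\cong L(\mathfrak g';a',b')$, then for some $P$ there is an $R$-linear isomorphism $L(\mathfrak g;P(a,b))\to L(\mathfrak g';a',b')$.

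*Proof.* For any character $\xi:\mathbb Q^2\to k^\times$, the substitution
$$\Psi:\ s^pt^q\mapsto\xi(p,q)\,s^{ip+jq}\,t^{mp+nq}$$
maps $L(\mathfrak g;a,b)$ isomorphically onto $L(\mathfrak g;P(a,b))$.

Every $k$-automorphism of $R$ is the restriction of such a $\Psi$. Indeed, the units of $R$ are scalar multiples of monomials, and characters of $\mathbb Z^2$ extend to $\mathbb Q^2$ because $k^\times$ is divisible.

An isomorphism $\Phi:L(\mathfrak g;a,b)\to L(\mathfrak g';a',b')$ induces an automorphism of the centroid $R$. Choose $\Psi$ extending it. Then $\Phi\Psi^{-1}$ is $R$-linear. ∎

**Lemma 3.** Let $A$ be a Lie algebra graded by $\frac1N\mathbb Z$, and let $d$ act on homogeneous elements by $dy=\varepsilon(\deg y)y$. If $\sigma$ is a finite order automorphism preserving degrees, then $yt^q\mapsto yt^{q+\deg y}$ is an isomorphism $L(A,\sigma)\to L(A,\sigma d)$.

*Proof.* The map preserves brackets. For homogeneous $y$, we have $\sigma y=\varepsilon(q)y$ if and only if $\sigma dy=\varepsilon(q+\deg y)y$. ∎

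**Lemma 4.** Let $\nu\in\Omega$. Let $\varphi$ be a finite order automorphism of $\widehat{\mathfrak g}$ with $\varphi(e_i)\in ke_{\nu(i)}$ and $\varphi(f_i)\in kf_{\nu(i)}$ for all $i$. Then $L(\widehat{\mathfrak g},\varphi)\cong L(\widehat{\mathfrak g},\nu)$.

*Proof.* Write $\varphi(e_i)=c_ie_{\nu(i)}$. Since $[[e_i,f_i],e_i]=2e_i$, we have $\varphi(f_i)=c_i^{-1}f_{\nu(i)}$.

Conjugate automorphisms have isomorphic loop algebras. Conjugating $\varphi$ by the diagonal automorphism with scalars $u_i$ replaces $c_i$ by $c_iu_{\nu(i)}/u_i$. On each $n$-cycle of $\nu$ we can therefore make all the $c_i$ equal to one $n$th root of their product.

Now $\varphi=\nu d$, where $d$ is diagonal and commutes with $\nu$. So $d$ has finite order, and $c_i=\varepsilon(r_i)$ with $r_i\in\mathbb Q$ constant on cycles. Apply Lemma 3 to the grading $\deg e_i=r_i=-\deg f_i$. ∎

## 4. Existence

Let $\nu\in\Omega$, viewed as an affine map of $V$ with linear part $w$. A *standard pair of type $\nu$* is a pair $(a_x,b)$ such that $\nu(x)=x$, and $b$ preserves $\mathfrak h$ and induces $w$. In this situation
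$$\nu(v)=wv+(x-wx). \tag{2}$$

**Proposition 5.**

1. Every $\nu\in\Omega$ is the type of a standard pair.
2. If $(a_x,b)$ is standard of type $\nu$, then $L(\mathfrak g;a_x,b)\cong L(\widehat{\mathfrak g},\nu)$.
3. Every pair $(a,b)$ with $a$ inner is conjugate under $\operatorname{Aut}\mathfrak g$ to a standard pair.

*Proof.* (1) Let $x$ be the barycentre of the fundamental alcove, and let $b$ be a finite order automorphism inducing $w$. By (2), $x-wx\in P^\vee$. Hence $ba_xb^{-1}=a_{wx}=a_x$.

(2) By Lemma 3, the map
$$ys^n\mapsto ys^{n+\alpha(x)}\qquad(y\in\mathfrak g_\alpha,\ \alpha\in\Delta\cup\{0\})$$
is an isomorphism $\widehat{\mathfrak g}\to L(\mathfrak g,a_x)$. Under it, $b\otimes1$ corresponds to the finite order automorphism
$$\varphi(ys^n)=b(y)\,s^{\,n+\alpha(x)-(w\alpha)(x)}$$
of $\widehat{\mathfrak g}$. Thus $L(\mathfrak g;a_x,b)\cong L(\widehat{\mathfrak g},\varphi)$.

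The map $\varphi$ sends the root space of $\alpha+n$ to that of
$$w\alpha+n+\alpha(x)-(w\alpha)(x)=(\alpha+n)\circ\nu^{-1}.$$
In particular it sends the root spaces of $\pm\alpha_i$ to those of $\pm\alpha_{\nu(i)}$. Lemma 4 applies.

(3) The automorphism $a$ is inner and semisimple, so it lies in a maximal torus. Hence the reductive algebra $\mathfrak g^a$ has full rank, and its Cartan subalgebras are Cartan subalgebras of $\mathfrak g$. By (F4), applied to $b$ acting on $\mathfrak g^a$, one of them is the centralizer in $\mathfrak g^a$ of a subspace fixed pointwise by $b$. After conjugating the pair, we may assume that this Cartan subalgebra is $\mathfrak h$.

Then $a=a_x$ for some $x\in V$, and $b$ preserves $\mathfrak h$ and induces some $w$. Since $a_{wx}=ba_xb^{-1}=a_x$, we have $x-wx\in P^\vee$. So
$$u(v)=x+w(v-x)$$
defines an element of $\widehat W$.

The roots of $\mathfrak g^a$ are the $\alpha\in\Delta$ with $\alpha(x)\in\mathbb Z$. By the choice of $\mathfrak h$, none of them vanishes identically on $\mathfrak h^b=V^w\otimes k$. Choose $y\in V^w$ on which none vanishes. For small rational $\eta>0$, no affine root vanishes at $x+\eta y$. The map $u$ fixes this point, so it stabilizes the alcove containing it.

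Choose $u_0\in W_a$ taking that alcove to the fundamental one. Then $\nu=u_0uu_0^{-1}$ lies in $\Omega$ and fixes $u_0(x)$. Let $g\in\operatorname{Aut}\mathfrak g$ induce the linear part of $u_0$. The pair
$$(gag^{-1},gbg^{-1})=(a_{u_0(x)},gbg^{-1})$$
is standard of type $\nu$. ∎

**Proof of Theorem A(1).** Parts (1) and (2) of Proposition 5 show that $L(\widehat{\mathfrak g},\nu)\in\mathbb M_2$.

Conversely, let $(a,b)$ be any pair. The commuting elements $\bar a,\bar b$ of $\mathrm{Out}\subset S_3$ generate a group of order at most $3$. So one of $a,\ b,\ ab,\ ab^{-1}$ is inner. By Lemma 2 we may assume that $a$ is inner. Now apply parts (3) and (2) of Proposition 5. ∎

## 5. Uniqueness

Given a pair $(a,b)$, choose lifts $\tilde a,\tilde b\in E(k)$ and put
$$c=\tilde a\tilde b\tilde a^{-1}\tilde b^{-1}\in Z .$$
When $a$ is inner, define
$$I(a,b)=\text{the conjugacy class of }c\,\bar b\text{ in }\Omega=Z\rtimes\mathrm{Out}.$$

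This does not depend on the lifts. Since $\tilde a$ centralizes $Z$, changing $\tilde b$ leaves $c$ unchanged. Replacing $\tilde a$ by $z\tilde a$, with $z\in Z$, replaces $c\bar b$ by $z(c\bar b)z^{-1}$.

For a standard pair $(a_x,b)$ of type $\nu$, the lift $\tilde a_x$ gives $c=\tilde a_{x-wx}$. So (1) and (2) show that
$$I(a_x,b)\text{ is the conjugacy class of }\nu. \tag{3}$$

By Lemma 2, it remains to check that $I$ is invariant under $\mathrm{GL}_2(\mathbb Z)$ and under $R$-linear isomorphisms.

**Lemma 6.** If $(a',b')=P(a,b)$ and both $a$ and $a'$ are inner, then $I(a',b')=I(a,b)$.

*Proof.* Put $\mu=\bar b$ and $\mu'=\bar b'$. These generate the same subgroup of $\mathrm{Out}$. Let $N=\{z\,\mu(z)^{-1}:z\in Z\}$. For $z\in Z$, the conjugacy class of $z\mu$ depends only on $z$ modulo $N$.

Let $H$ be the group generated by $\tilde a$, $\tilde b$ and $Z$. Then $N$ is normal in $H$, the subgroup $Z/N$ is central in $H/N$, and $H/Z$ is abelian. So the commutator gives an alternating bimultiplicative map $H/Z\times H/Z\to Z/N$. Therefore
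$$c'\equiv c^{\det P}=c^{\pm1}\pmod N .$$

Suppose $\mu^2=1$. Then $\mu'=\mu$. The class of $-1\in\operatorname{Aut}\Delta$ is central in $\mathrm{Out}$ and inverts $Z$, so it conjugates $c\mu$ to $c^{-1}\mu$. This proves the lemma in this case.

Otherwise $\mu$ is a triality and $N=Z$. Then $c\mu$ is conjugate to $\mu$, and $c'\mu'$ is conjugate to $\mu'=\mu^{\pm1}$. These are conjugate in $S_3$. ∎

**Proposition 7.** Suppose there is an $R$-linear isomorphism $L(\mathfrak g;a,b)\to L(\mathfrak g';a',b')$. Then $\mathfrak g\cong\mathfrak g'$. If $\mathfrak g=\mathfrak g'$ and $a'$ is inner, then $a$ is inner and $I(a,b)=I(a',b')$.

*Proof.* Let $K$ be the field of Puiseux series in $t$ over the field of Puiseux series in $s$. It is algebraically closed, by two applications of (F5). It has commuting $k$-automorphisms $\theta_1,\theta_2$, given termwise by
$$\theta_1(s^pt^q)=\varepsilon(p)s^pt^q,\qquad\theta_2(s^pt^q)=\varepsilon(q)s^pt^q .$$

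Choose a basis of $\mathfrak g$ consisting of vectors $y_j\in\mathfrak g_{p_j,q_j}$. The elements $y_js^{p_j}t^{q_j}$ form both an $R$-basis of $L(\mathfrak g;a,b)$ and a $K$-basis of $\mathfrak g\otimes K$. The same holds for $\mathfrak g'$. So the given isomorphism extends to a $K$-isomorphism
$$f:\mathfrak g\otimes K\to\mathfrak g'\otimes K .$$
Hence $\mathfrak g$ and $\mathfrak g'$ have the same type. From now on let $\mathfrak g=\mathfrak g'$.

The map $a^{-1}\otimes\theta_1$ fixes $L(\mathfrak g;a,b)$ pointwise, and $a'^{-1}\otimes\theta_1$ fixes $L(\mathfrak g;a',b')$ pointwise. So the $\theta_1$-semilinear maps $f\circ(a^{-1}\otimes\theta_1)$ and $(a'^{-1}\otimes\theta_1)\circ f$ agree on a $K$-basis, and are equal. Arguing likewise with $\theta_2$, we get
$$\theta_1(f)=a'fa^{-1},\qquad\theta_2(f)=b'fb^{-1}.$$

Lift $f$ to $F\in E(K)$, and define $\tilde a',\tilde b'\in E(K)$ by
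$$\theta_1(F)=\tilde a'F\tilde a^{-1},\qquad\theta_2(F)=\tilde b'F\tilde b^{-1}. \tag{4}$$
These are lifts of $a'$ and $b'$. Since $Z\subset E(k)$, they lie in $E(k)$, so they are fixed by $\theta_1$ and $\theta_2$. Let $c'$ be their commutator.

Compute $F_1=\theta_1\theta_2(F)=\theta_2\theta_1(F)$ in both orders:
$$F_1=\tilde b'\tilde a'\,F\,(\tilde b\tilde a)^{-1},\qquad F_1=\tilde a'\tilde b'\,F\,(\tilde a\tilde b)^{-1}.$$
Since $\tilde a\tilde b=c\,\tilde b\tilde a$ and $\tilde a'\tilde b'=c'\,\tilde b'\tilde a'$, this gives $F_1=c'F_1c^{-1}$. That is, $c'=F_1cF_1^{-1}$.

Put $\gamma=\bar F\in\mathrm{Out}$. The $\theta_i$ do not change images in $\mathrm{Out}$, and $G(K)$ centralizes $Z$. So the last identity and (4) give
$$c'=\gamma c\gamma^{-1},\qquad \bar a'=\gamma\bar a\gamma^{-1},\qquad\bar b'=\gamma\bar b\gamma^{-1}.$$
Thus $a$ is inner and $c'\bar b'=\gamma(c\bar b)\gamma^{-1}$. ∎

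**Proof of Theorem A(2).** Conjugate diagram automorphisms have isomorphic loop algebras.

Conversely, suppose $L(\widehat{\mathfrak g},\nu)\cong L(\widehat{\mathfrak g'},\nu')$. Choose standard pairs $(a,b)$ and $(a',b')$ of types $\nu$ and $\nu'$. By Proposition 5(2) and Lemma 2, there is an $R$-linear isomorphism $L(\mathfrak g;P(a,b))\to L(\mathfrak g';a',b')$ for some $P$.

By Proposition 7 we may take $\mathfrak g=\mathfrak g'$, and the first entry of $P(a,b)$ is inner. Lemma 6 and Proposition 7 give
$$I(a,b)=I(P(a,b))=I(a',b').$$
By (3), $\nu$ and $\nu'$ are conjugate. ∎

Listing the conjugacy classes of $\Omega$ gives the list of algebras in [ABP, Table 2]:

| Type | $\Omega$ | Conjugacy classes |
|---|---|---|
| $A_\ell$, $\ell\ge2$ | dihedral of order $2(\ell+1)$ | rotation by $q$ for $0\le q\le\lfloor(\ell+1)/2\rfloor$; a reflection fixing a node; for odd $\ell$, a reflection fixing no node |
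| $A_1,B_\ell,C_\ell,E_7$ | $\mathbb Z/2$ | orders $1,2$ |
| $D_4$ | $S_4$ | orders $1,2,2,3,4$ |
| $D_\ell$, $\ell\ge5$ | dihedral of order $8$ | orders $1,2,2,2,4$ |
| $E_6$ | $S_3$ | orders $1,2,3$ |
| $E_8,F_4,G_2$ | trivial | order $1$ |

## 6. Iterated loop algebras

Theorem B involves automorphisms of $L(\mathfrak g,a)$ that need not preserve its given grading. The next proposition supplies a grading that they do preserve.

Normal forms of this kind are usually derived from the existence of an invariant Cartan subalgebra in the Kac–Moody algebra ([Lev]; see [HG, Ch. 8]). We instead extend over $\mathbb P^1$ and average a derivation. For the related theory of torsors on the punctured line, see [CGP].

**Proposition 8.** Let $A=L(\mathfrak g,a)$. Let $\sigma$ be a finite order automorphism of $A$ with $\sigma s\sigma^{-1}=\kappa s$, where $\kappa\in k^\times$. Then $A$ has a Lie algebra grading $A=\bigoplus_{p\in\mathbb Q}A^p$ with $\sigma A^p=A^p$ and $sA^p=A^{p+1}$.

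*Proof.* The scalar $\kappa$ is a root of unity, say $\kappa=\varepsilon(r)$. Let $K_+$ and $K_-$ be the Puiseux fields in $s$ and in $s^{-1}$. For $q\in\mathbb Q$, let $\theta^q$ be the automorphism $s^p\mapsto\varepsilon(pq)s^p$ of these fields. Tensor products with $A$ are taken over $k[s^{\pm1}]$.

Let $\Gamma=\mathbb Z^2$ act semilinearly on $A\otimes K_\pm\cong\mathfrak g\otimes_kK_\pm$ through the commuting maps $\sigma\otimes\theta^r$ and $1\otimes\theta^1$. On each $A\otimes k((s^{\pm1/m}))$ it acts through a finite quotient.

*Step 1. Each of $A\otimes K_\pm$ has a Chevalley basis whose span over the valuation ring is $\Gamma$-stable.*

We treat $K_+$; the other case is identical. Let $n$ be the order of $\kappa$, and put $M=A\otimes k((s))$. Write $\sigma$ also for $\sigma\otimes\theta^r$ acting on $M$. Decomposing into $\sigma$-eigenspaces gives
$$M^{\sigma^n}=\bigoplus_{j=0}^{n-1}s^jM^\sigma=M^\sigma\otimes_{k((s^n))}k((s)).$$

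Let $\mathfrak c$ be a Cartan subalgebra of the finite dimensional $k((s^n))$-algebra $M^\sigma$. Its $K_+$-span is then a Cartan subalgebra of the fixed algebra of the $K_+$-linear automorphism $\sigma^n\otimes1$ of $A\otimes K_+$. By (F4), the centralizer of $\mathfrak c$ is a Cartan subalgebra of $A\otimes K_+$. It is $\Gamma$-stable, because $\Gamma$ fixes $\mathfrak c$ pointwise.

Choose a Chevalley basis $\{H_i,X_\alpha\}$ for this Cartan subalgebra. For $x\in V$, let $\Lambda(x)$ be the span, over the valuation ring, of the Chevalley basis $\{H_i,\,s^{\alpha(x)}X_\alpha\}$.

Each $\gamma\in\Gamma$ permutes the coroots, and $\gamma X_\alpha=u_\alpha X_{w\alpha}$ for some $w\in\operatorname{Aut}\Delta$ and $u_\alpha\in K_+^\times$. The bracket relations show that $u_\alpha u_{-\alpha}=1$, and that $u_\alpha u_\beta/u_{\alpha+\beta}\in\mathbb Q^\times$ whenever $\alpha+\beta\in\Delta$. So the valuation of $u_\alpha$ is additive in $\alpha$, and equals $(w\alpha)(\lambda)$ for some $\lambda\in V$. It follows that
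$$\gamma\Lambda(x)=\Lambda(wx+\lambda).$$

Since $x\mapsto\Lambda(x)$ is injective, this defines an affine action of $\Gamma$ on $V$, and its orbits are finite. If $x$ is the barycentre of an orbit, then $\Lambda(x)$ is $\Gamma$-stable.

*Step 2. An invariant derivation.*

Choose a multiple $m$ of the order of $a$ such that, with $z=s^{1/m}$, the two bases from Step 1 lie in $A\otimes k((z))$ and $A\otimes k((z^{-1}))$. Let $\Lambda_+$ and $\Lambda_-$ be their spans over $k[[z]]$ and $k[[z^{-1}]]$. Put
$$B=A\otimes k[z^{\pm1}]\cong\mathfrak g\otimes_kk[z^{\pm1}].$$
Each of $B,\Lambda_+,\Lambda_-$ is a $\Gamma$-stable Lie algebra, free over its coefficient ring, with unimodular Killing form $(\ ,\ )$.

Take a basis $(y_j)$ as in (F6). Write $f'=s\,df/ds$ for scalars $f$, and define
$$\partial\Big(\sum f_jy_j\Big)=\sum f_j'\,y_j$$
on $B$ and on its two completions. This operator preserves $B$, $\Lambda_+$ and $\Lambda_-$.

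For an endomorphism $T$ that is linear over the coefficient ring, define the vector $\operatorname{pr}T$ by
$$(\operatorname{pr}T,y)=\operatorname{tr}(T\operatorname{ad}y)\quad\text{for all }y.$$
Then $\operatorname{pr}(\operatorname{ad}y)=y$. Invariance of the trace and of the Killing form gives $\operatorname{pr}[\operatorname{ad}y,T]=[y,\operatorname{pr}T]$.

The commutator $[\partial,\operatorname{ad}y]$ is linear over the coefficient ring, so we may put
$$\nabla y=\operatorname{pr}[\partial,\operatorname{ad}y].$$
By unimodularity, $\nabla$ preserves $B$, $\Lambda_+$ and $\Lambda_-$. The two properties of $\operatorname{pr}$ and the Jacobi identity give
$$\nabla(fy)=f'y+f\nabla y,\qquad\nabla[x,y]=[\nabla x,y]+[x,\nabla y]. \tag{5}$$

The action of $\Gamma$ on scalars commutes with $f\mapsto f'$. So every conjugate $\gamma\nabla\gamma^{-1}$ has all these properties. Averaging over a finite quotient of $\Gamma$, we may assume that $\nabla$ commutes with $\Gamma$.

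*Step 3. The grading.*

By (F6), the spaces $B\cap z^{-j}\Lambda_+\cap z^j\Lambda_-$ for $j\ge0$ are finite dimensional over $k$, and their union is $B$. They are $\nabla$-stable, so $\nabla$ is locally finite on $B$.

The algebra $A$ is the fixed algebra of $1\otimes\theta^1$ in $B$. Hence $\nabla$ restricts to a locally finite derivation of $A$ commuting with $\sigma$. Its generalized eigenspaces form a $\sigma$-stable grading of $A$ by the additive group of $k$. By (5), multiplication by $s$ has degree $1$. Finally, coarsen this grading by a $\mathbb Q$-linear map $k\to\mathbb Q$ that sends $1$ to $1$. ∎

**Corollary 9.** Under the hypotheses of Proposition 8, $L(A,\sigma)\in\mathbb M_2$.

*Proof.* Since $A$ is a finitely generated $k[s^{\pm1}]$-module, the degrees lie in some $\frac1N\mathbb Z$. Apply Lemma 3 to the grading multiplied by $-r$, where $\kappa=\varepsilon(r)$. This replaces $\sigma$ by a degree-preserving automorphism of finite order that commutes with $s$.

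Now $\varepsilon(\deg)$ and $\sigma$ are commuting $k[s^{\pm1}]$-linear automorphisms of $A$. Evaluation $s^p\mapsto1$ gives a surjection $\mathrm{ev}:A\to\mathfrak g$ with kernel $(s-1)A$. So these two automorphisms induce a pair $(a',b')$ on $\mathfrak g$.

Since $sA^p=A^{p+1}$, evaluation maps $\bigoplus_{0\le p<1}A^p$ bijectively onto $\mathfrak g$. It therefore maps each $A^p$ bijectively onto the $\varepsilon(p)$-eigenspace of $a'$. So
$$y\mapsto\mathrm{ev}(y)\,s^{\deg y}$$
is an isomorphism $A\to L(\mathfrak g,a')$ carrying $\sigma$ to $b'\otimes1$. Hence $L(A,\sigma)\cong L(\mathfrak g;a',b')$. ∎

**Proof of Theorem B.** The implication (a)⇒(b) is Theorem A(1), and (b)⇒(c) is trivial. The implication (a)⇒(d) follows from Lemma 1.

Assume (c) or (d). By (F1) or by definition, $\mathcal L\cong L(A,\sigma)$ with $A=L(\mathfrak g,a)$. The map $\sigma$ induces an automorphism of the centroid $k[s^{\pm1}]$, so
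$$\sigma s\sigma^{-1}=\kappa s^{\pm1}$$
for some $\kappa\in k^\times$. By Corollary 9, it suffices to show that the sign is $+$.

In case (c), the maps $\exp(\operatorname{ad}y)$ commute with $s$. Diagram and diagonal automorphisms preserve the principal grading, in which $s$ has positive degree. So the sign is $+$ for every automorphism of the first kind.

In case (d), Lemma 1 shows that the centroid $C$ of $L(A,\sigma)$ consists of the sums $\sum r_qt^q$ with
$$r_q\in k[s^{\pm1}],\qquad\sigma r_q\sigma^{-1}=\varepsilon(q)r_q .$$
Suppose the sign is $-$. The units of $C$ are scalar multiples of monomials, and no $s^n$ with $n\ne0$ is an eigenvector for conjugation by $\sigma$. So all units of $C$ lie in $k[t^{\mathbb Q}]$. But $s+\kappa s^{-1}\in C$. Thus $C$ is not spanned by its units, whereas $R$ is. This contradicts (d). ∎
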